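\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Qb}{\bar{\mathbb Q}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
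\newcommand{\fn}{\mathfrak n}
\newcommand{\hh}{\hat h}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Heights of Heegner points and the $p$-parity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G40; Secondary 11G05, 11G15, 11G50}

\begin{abstract}
Let $E$ be an elliptic curve over $\Q$ and $p$ a prime. T.~and V.~Dokchitser
completed the proof that the $p^\infty$-Selmer rank of $E$ has the same parity
as its analytic rank. We give a simpler proof, which treats all primes,
including~$2$, and all reduction types at once. The non-vanishing theorem of
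Cornut and Vatsal is replaced by an application of Riemann--Roch on the square
of a modular curve, which shows that suitable Galois conjugates of a Heegner
point are almost orthogonal. The statements needed about Selmer groups in the
anticyclotomic tower are proved directly from the duality theorems.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

According to the conjecture of Birch and Swinnerton-Dyer, the rank of an
elliptic curve $E/\Q$ should equal the order of the zero of $L(E,s)$ at $s=1$,
and its Tate--Shafarevich group should be finite. The order of the zero should
therefore also equal the $p^\infty$-Selmer rank $\rk_p(E/\Q)$, for each
prime~$p$. Modulo $2$, this is the $p$-parity theorem of T.~and V.~Dokchitser
\cite[Thm.~1.4]{DD}:

\begin{theorem}\label{imain}
For every elliptic curve $E/\Q$ and every prime $p$, the integers
$\rk_p(E/\Q)$ and $\ord_{s=1}L(E,s)$ have the same parity.
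\end{theorem}

Our aim is a simpler proof of this theorem. The usual choice of a quadratic
twist of analytic rank at most $1$ reduces it to

\begin{theorem}\label{iodd}
Let $E/\Q$ have conductor $N$, and let $K$ be an imaginary quadratic field in
which all primes dividing $2Np$ split. Then $\rk_p(E/K)$ is odd.
\end{theorem}

The main difficulty is to find a non-torsion Heegner point in the
anticyclotomic $\Z_p$-extension of $K$. A Heegner point of conductor $p^n$ has
large height when $n$ is large. But to land in the $\Z_p$-extension one has to
add up a fixed number of its conjugates, and they might cancel. We show that,
apart from those linked by an isogeny of bounded degree, these conjugates are
almost orthogonal for the height pairing. The following case shows the shape
of the whole argument.

\begin{example}
Take $p=11$, $K=\Q(\sqrt{-7})$ and $E$ of conductor $121$. The ring class
fields of $p$-power conductor form a tower with Galois group
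$\Z_{11}^\times\cong\Z_{11}\times\mu_{10}$. Let $y_n$ be the $n$th Heegner
point in the tower, and $z_n$ its trace under the subgroup $\{\pm1\}$.

\noindent(i) The height $\hh(z_n)$ tends to infinity, and
$\langle z_n,\sigma z_n\rangle=o(\hh(z_n))$ for
$\sigma\in\mu_{10}\setminus\{\pm1\}$ (Prop.~\ref{orth}). So the trace of $y_n$
under $\mu_{10}$ has height $(5+o(1))\,\hh(z_n)$. In the same way, $y_n$ has a
non-zero $\chi$-component for some $\chi\ne1$ of $11$-power order, once $n$ is
large (Thm.~\ref{nonvan}).

\noindent(ii) Such a $\chi$ occurs exactly once in the Selmer group
(Thm.~\ref{rankone}).

\noindent(iii) The multiplicity of a character of $11$-power order has the
same parity as that of the trivial character (Thm.~\ref{twist}). Hence
$\rk_{11}(E/K)$ is odd.
\end{example}

The orthogonality in (i) comes from having many modular parametrisations. The
maps $\tau\mapsto\ell\tau$, for $k$ large primes $\ell$ split in $K$, give $k$
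almost orthogonal morphisms from one modular curve $X$ to $E$. They all send a
Heegner point to Galois conjugates of the same point of $E$. So the quantity
$\langle z_n,\sigma z_n\rangle$ appears $k$ times in a sum which Riemann--Roch
on $X\times X$ bounds by $2\sqrt k\,\hh(z_n)+O(1)$.

Steps (i), (ii) and (iii) are carried out in \S\ref{sheights}, \S\ref{sdescent}
and \S\ref{sparity}, and the two theorems are deduced in \S\ref{ssfinal}.
For Theorem \ref{iodd} we assume modularity \cite{BCDT} and general tools:
complex multiplication, Weil heights, Serre's open image theorem and arithmetic
duality. The passage to Theorem \ref{imain} uses, as in \cite{DD}, the
non-vanishing of quadratic twists and the Gross--Zagier--Kolyvagin theorem.
No result of \cite{DD} is used, and we do not discuss its conditional results
over number fields.

\smallskip

We close with a comparison with earlier proofs. Before \cite{DD}, Theorem
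\ref{imain} had been proved by Monsky \cite{Mon} for $p=2$, and in most cases
for odd $p$ by Nekov\'a\v r \cite{NekII,NekS} and Kim \cite{Kim}. The use of
Heegner points in the anticyclotomic tower for this purpose goes back to
\cite{NekII}. The plan (i)--(iii) is that of \cite{DD} and of Nekov\'a\v r's
later treatment \cite{NekIV} (see also \cite{NekMR}), the shortest route that
we know of. Those proofs quote Cornut--Vatsal \cite{CV} for (i) and the Euler
system of CM points \cite{NekE} for (ii), and the prime $2$ needs a separate
argument.

The non-vanishing in (i) is a form of Mazur's conjecture. Cornut \cite{Cor} and
Vatsal \cite{Vat} derived it from Ratner's theorem on unipotent flows. Cornut's
second proof \cite{Cor2} uses a case of the Andr\'e--Oort conjecture instead,
and X.~Zhang's recent one \cite{Zha} uses the classification of joinings.
Pila and Tsimerman \cite{PT} prove much more general independence statements
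for CM points by o-minimal methods. The argument of \S\ref{sheights} needs none
of these, and it is the part of the paper that we believe to be new. Its
divisor on $X\times X$ is modelled on those of Mumford \cite{Mum} and Vojta
\cite{Voj}. The separate treatment of the ramified primes of $K$ is taken from
\cite{Cor,CV}. Lemma \ref{generic} is an easy case of Andr\'e's theorem
\cite{And}, and the growth of heights of Heegner points is well known (see
e.g.\ \cite{Tem}).

The other two sections give short proofs of statements of a known kind.
In \S\ref{sdescent} we follow Kolyvagin \cite{Kol} and Bertolini--Darmon
\cite{BD}; since we only want a rank, and $\chi$ is not real, one auxiliary
prime at a time is enough. The method of \S\ref{sparity} is that of
Mazur--Rubin \cite{MR}. The quadratic forms of Poonen--Rains \cite{PR}, used as
in \cite{KMR}, allow it to include $p=2$.

\begin{notation}
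We fix $E/\Q$ of conductor $N$ and a prime $p$. Until \S\ref{ssfinal}, the
field $K\subset\Qb\subset\C$ is as in Theorem \ref{iodd}. Its discriminant $D$
is $1$ modulo $8$, so $D$ is squarefree and the only units of $K$ are $\pm1$.
\smallskip

\begin{tabular}{ll}
$G_F$, $c$ & absolute Galois group of $F$; complex conjugation.\\
$\cO$, $\cO_n$ & ring of integers of $K$; the order $\Z+p^n\cO$.\\
$D_n$, $K_n$ & discriminant $p^{2n}D$ and ring class field of $\cO_n$.\\
$a_\ell$ & trace of Frobenius of $E$ at a prime $\ell\nmid N$.\\
$\hh$ & canonical height on $E(\Qb)$ for the divisor $(O)$.\\
$\langle\,,\rangle$ & height pairing, with $\langle P,P\rangle=\hh(P)$.\\
$S(A/F)$ & $\Q_p\otimes\varprojlim\Sel_{p^k}(A/F)$, for an abelian variety $A$.\\
$\rk_p(A/F)$ & $\dim S(A/F)$, the corank of the $p^\infty$-Selmer group.
\end{tabular}
\smallskip

\noindent
For a Galois extension $F'/F$ of number fields, restriction and corestriction
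show that $S(A/F)=S(A/F')^{\Gal(F'/F)}$. Characters take values in
$\Qb_p^\times$. For a character $\chi$ of $\Gal(K_n/K)$, let $\rk_p(E,\chi)$
be its multiplicity in $S(E/K_n)\otimes\Qb_p$. It does not change when $n$
increases, and $\rk_p(E,1)=\rk_p(E/K)$. As $c$ acts on $\Gal(K_n/K)$ by
inversion, $\rk_p(E,\chi)=\rk_p(E,\chi^{-1})$.
\end{notation}

\section{Heegner points and their heights}\label{sheights}

\subsection{Review of Heegner points}\label{ssheeg}

By class field theory, the Galois group of $\bigcup_nK_n$ over $K$ is
$$
  \cG=\varprojlim\Pic(\cO_n)=\hat K^\times\Big/
  K^\times\Bigl(\Z_p^\times\times\prod_{q\ne p}(\cO\otimes\Z_q)^\times\Bigr),
$$
where $\hat K^\times$ denotes the finite ideles. It has an open subgroup
isomorphic to $\Z_p$, so $\cG\cong\Z_p\times\Delta$ with $\Delta$ finite.

For a fractional ideal $\fa$ of $\cO$ prime to $p$, let $[\fa]\in\cG$ be the
class of an idele that generates $\fa$ and has component $1$ at $p$. We call
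such elements \emph{geometric}. They form a countable subgroup
$\cG^{\rm geo}$. Put $H=\Delta\cap\cG^{\rm geo}$ and $\fd=(\sqrt D)$. For each
prime $\ell\nmid Np$ that splits in $K$, fix a prime $\fl$ above it.

\begin{lemma}\label{genus}
The elements $[\fl]$ are distinct. In $\Z[\cG]$, the sum
$\sum_{\fa\mid\fd}[\fa]$ is a positive multiple of $\sum_{h\in H}h$.
\end{lemma}

\begin{proof}
If $[\fa]^r=1$ with $r\ge1$, then $\fa^r$ has a generator whose image in
$K\otimes\Q_p$ lies in $\Z_p^\times$. This generator is rational, so
$\fa=\bar\fa$. This proves the first claim, and shows that $\fa$ is a rational
multiple of a divisor of $\fd$. Ideals generated by rational numbers prime to
$p$ have trivial class. Hence $\fa\mapsto[\fa]$ is a homomorphism onto $H$
from the group of divisors of $\fd$, multiplied modulo squares.
\end{proof}

We view a non-cuspidal point of $X_0(M)$ as a pair of lattices
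$\Lambda\supset\Lambda'$ in $\C$ with $\Lambda/\Lambda'\cong\Z/M\Z$, up to
scaling; the point $\tau$ corresponds to $\Z+\Z\tau\supset\Z+\Z M\tau$.
If $aM\mid M'$, the map $\tau\mapsto a\tau$ from $X_0(M')$ to $X_0(M)$ is
defined over $\Q$, and picks out the intermediate lattices of index $a$ and
$aM$. By the main theorem of complex multiplication, points given by lattices
in $K$ are defined over $K^{\rm ab}$. We normalise the Artin map so that an
idele acts on them by multiplying both lattices.

Write $N=p^bN_0$ with $p\nmid N_0$. For an ideal $\fm\subset\cO$ prime to $p$
with $\cO/\fm$ cyclic of order $M_0$, set
$$
  x_n(\fm)=(\cO_n\supset\cO_{n+b}\cap\fm)\ \in\ X_0(p^bM_0)(K_{n+b}).
$$
If $\fm'$ is another such ideal, $\fa\fm\mid\fm'$, and $\fa\subset\cO$ has
norm $a$, then comparing the lattices prime by prime shows that
\begin{equation}\label{degen}
  \tau\mapsto a\tau\quad\text{sends}\quad x_n(\fm')\quad\text{to}\quad[\fa]\,x_n(\fm).
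\end{equation}

Fix an ideal $\fn$ with $\cO/\fn\cong\Z/N_0\Z$ and a modular parametrisation
$\varphi:X_0(N)\to E$ over $\Q$ with $\varphi(\infty)=O$. Define
$$
  \psi:X_0(N|D|)\to E,\qquad \psi(\tau)=\sum_{0<a\mid D}\varphi(a\tau).
$$
If $f$ is the newform of $E$, then $\psi$ pulls an invariant differential back
to a non-zero multiple of $\sum_a af(a\tau)\,d\tau$. This form has first
Fourier coefficient~$1$, so $\psi$ is not constant. It also follows that the
Hecke operator $T_\ell$ acts on $\psi^*H^1(E(\C),\Q)$ as $a_\ell$ for
$\ell\nmid ND$. Our Heegner points are
\begin{equation}\label{yz}
  y_n=\varphi(x_n(\fn)),\qquad
  z_n=\psi(x_n(\fn\fd))=\sum_{\fa\mid\fd}[\fa]\,y_n,
\end{equation}
the last equality by \eqref{degen}.

\subsection{Singular moduli}

Let $j_n=j(\cO_n)$, which is the image of every $x_n(\fm)$ on the $j$-line. For
$\sigma\in\cG$, let $\nu_n(\sigma)$ be the least norm of an invertible ideal
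of $\cO_n$ in the class of $\sigma$. The point of the standard fundamental
domain with $j$-invariant $\sigma j_n$ has imaginary part
$\sqrt{|D_n|}/2\nu_n(\sigma)$. Therefore
\begin{equation}\label{size}
  \log^+|\sigma j_n|=\frac{\pi p^n\sqrt{|D|}}{\nu_n(\sigma)}+O(1),
\end{equation}
where $\log^+=\max(\log,0)$. Note that $\nu_n([\fl])\le\ell$.

\begin{lemma}\label{growth}
$\hh(z_n)\to\infty$ as $n\to\infty$.
\end{lemma}

\begin{proof}
The number $j_n$ has at most $p^n|\Pic\cO|$ conjugates. Any finite number of
the $[\fl]j_n$ are distinct for large $n$, by Lemma \ref{genus}. So by
\eqref{size} the Weil height of $j_n$ satisfies
$$
  \liminf_n h(j_n)\ \ge\ \frac{\pi\sqrt{|D|}}{|\Pic\cO|}\,
  \sum_{\ell\nmid Np\text{ split}}\frac1\ell\ =\ \infty.
$$
For large $r$ the divisor $r\psi^*(O)-j^*(\infty)$ is ample, and then
$r\hh(z_n)\ge h(j_n)-O(1)$.
\end{proof}

\begin{lemma}\label{generic}
Suppose $\sigma\in\cG$ is not geometric, and $0\ne P\in\Qb[X,Y]$. Then
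$P(j_n,\sigma j_n)\ne0$ for all large $n$.
\end{lemma}

\begin{proof}
We first check that $\nu_n(\sigma)\to\infty$. Otherwise, for infinitely many
$n$ the class of $\sigma$ in $\Pic(\cO_n)$ is represented by an idele
$s_n\in\cO_n\otimes\hat\Z$ generating an ideal of bounded norm. These ideles lie
in finitely many cosets of the compact group $(\cO\otimes\hat\Z)^\times$, so
they have a limit point $s$. It represents $\sigma$, and its $p$-component lies
in $\bigcap_n\cO_n\otimes\Z_p=\Z_p$. Dividing $s$ by a power of $p$, we see
that $\sigma$ is geometric, a contradiction.

Multiplying $P$ by its conjugates, we may assume that $P\in\Q[X,Y]$. Let
$P_0(Y)$ be its leading coefficient with respect to $X$. Suppose that
$P(j_n,\sigma j_n)=0$ for an infinite set of $n$, and let $n$ run through this
set. For a fixed $\fl$ we then have $P([\fl]j_n,[\fl]\sigma j_n)=0$. Since
$[\fl]\sigma$ is not geometric, \eqref{size} gives
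$$
  \log|[\fl]j_n|\gg p^n,\qquad \log^+|[\fl]\sigma j_n|=o(p^n).
$$
It follows that $P_0([\fl]\sigma j_n)$ is \emph{tiny}, by which we mean
$O(\exp(-\varepsilon p^n))$ for some $\varepsilon>0$. So $[\fl]\sigma j_n$ is
at a tiny distance from a root of $P_0$.

Apply this to $1+\deg P_0$ primes $\fl$. After passing to a subsequence, two
distinct conjugates of $j_n$ are at a tiny distance from the same root
$j(\tau_0)$. As $j$ is holomorphic and non-constant, they can be written as
$j(\tau)$ and $j(\tau')$, with $\tau\ne\tau'$ at a tiny distance from $\tau_0$.
Both points have the form $(v+\sqrt{D_n})/2u$ with $u,v\in\Z$, and $u=O(p^n)$
because their imaginary parts are bounded below. They differ in their real or
their imaginary part, so $|\tau-\tau'|\gg p^{-2n}$. This is not tiny.
\end{proof}

\subsection{Orthogonality of conjugates}

\begin{lemma}\label{surface}
Let $X/\Qb$ be a smooth projective curve and $k\ge1$ a perfect square. Let
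$f_1,\dots,f_k:X\to E$ be morphisms of the same degree $d\ge1$. Suppose that
for $i\ne j$, the map $f_{j*}f_i^*$ acts on $H^1(E(\C),\Q)$ as a scalar
$m_{ij}$ with $|m_{ij}|\le d/k$. Then
$$
  \Bigl|\sum_{i=1}^k\langle f_i(x),f_i(x')\rangle\Bigr|
  \le\sqrt k\,\bigl(\hh(f_1(x))+\hh(f_1(x'))\bigr)+O(1)
$$
for all $(x,x')\in X(\Qb)^2$ outside a proper Zariski closed subset.
\end{lemma}

\begin{proof}
On $E\times E$ consider the divisor
$$
  \cP=\{(P,-P):P\in E\}-\{O\}\times E-E\times\{O\}.
$$
Its self-intersection is $-2$, its class lies in the K\"unneth component
$H^1\otimes H^1$, and $2\langle\,,\rangle$ is a Weil height for it. On
$X\times X$ put
$$
  \cP_i=(f_i\times f_i)^*\cP,\qquad
  \Theta=\pr_1^*f_1^*(O)+\pr_2^*f_1^*(O).
$$
Then $\Theta$ is ample, $\Theta^2=2d^2$ and $\Theta\cdot\cP_i=0$. By the
projection formula $\cP_i\cdot\cP_j=-2m_{ij}^2$, where $m_{ii}=d$. So the two
divisors $C_\pm=2\sqrt k\,\Theta\pm\sum_i\cP_i$ satisfy $C_\pm\cdot\Theta>0$ and
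$$
  C_\pm^2=8kd^2-2\sum_{i,j}m_{ij}^2\ \ge\ 8kd^2-2(k+1)d^2\ >\ 0.
$$
By Riemann--Roch, a positive multiple of $C_\pm$ is linearly equivalent to an
effective divisor \cite[Cor.~V.1.8]{Har}. Away from that divisor the Weil
height of $C_\pm$ is bounded below \cite[Thm.~B.3.2]{HS}. The two signs
together give the inequality.
\end{proof}

\begin{proposition}\label{orth}
If $\sigma\in\cG$ is not geometric, then
$\langle z_n,\sigma z_n\rangle/\hh(z_n)\to0$ as $n\to\infty$.
\end{proposition}

\begin{proof}
Fix a perfect square $k$ and distinct split primes
$\ell_1,\dots,\ell_k\ge4k$ not dividing $Np$. Let
$$
  X=X_0(N|D|\ell_1\cdots\ell_k),\qquad f_i(\tau)=\psi(\ell_i\tau).
$$
Each $f_i$ has degree $d=\deg\psi\cdot\prod_r(\ell_r+1)$. For $i\ne j$, the
map $\tau\mapsto(\ell_i\tau,\ell_j\tau)$ defines the correspondence
$T_{\ell_i}T_{\ell_j}$ on $X_0(N|D|)$, with multiplicity
$\prod_{r\ne i,j}(\ell_r+1)$. Hence $f_{j*}f_i^*$ is the scalar
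$$
  m_{ij}=d\,\frac{a_{\ell_i}}{\ell_i+1}\,\frac{a_{\ell_j}}{\ell_j+1},
$$
and $|m_{ij}|\le4d/\sqrt{\ell_i\ell_j}\le d/k$ by Hasse's bound.

Apply Lemma \ref{surface} to $x=x_n(\fn\fd\fl_1\cdots\fl_k)$ and $x'=\sigma x$.
The exceptional set maps into a curve under $j\times j$, so by Lemma
\ref{generic} it does not contain $(x,x')$ for large $n$. By \eqref{degen},
$$
  f_i(x)=[\fl_i]\,z_n,\qquad f_i(x')=[\fl_i]\,\sigma z_n.
$$
The height pairing is Galois invariant, so the $k$ terms of the sum are all
equal, and
$$
  k\,|\langle z_n,\sigma z_n\rangle|\le2\sqrt k\,\hh(z_n)+O(1).
$$
By Lemma \ref{growth},
$\limsup_n|\langle z_n,\sigma z_n\rangle|/\hh(z_n)\le2/\sqrt k$. Now let
$k\to\infty$.
\end{proof}

\subsection{Application to non-vanishing}

\begin{theorem}\label{nonvan}
For all large $n$ there is a character $\chi$ of $\Gal(K_{n+b}/K)$ of
$p$-power order, with $\chi^4\ne1$, such that $y_n$ has non-zero
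$\chi$-component in $E(K_{n+b})\otimes\Qb_p$.
\end{theorem}

\begin{proof}
Since $\Delta\cG^{\rm geo}$ is countable, there is $\gamma\in\cG$ with
$\gamma^4\notin\Delta\cG^{\rm geo}$. Let $\delta_1,\dots,\delta_r$ represent
$\Delta/H$. The $2r$ elements $\delta_i$ and $\gamma^4\delta_i$ are distinct
modulo $\cG^{\rm geo}$. By Proposition \ref{orth}, the height matrix of the
corresponding conjugates of $z_n$, divided by $\hh(z_n)$, tends to the
identity. So these conjugates are linearly independent for large $n$, and
$(\gamma^4-1)\sum_i\delta_iz_n$ is not torsion. By \eqref{yz} and Lemma
\ref{genus}, this point is a multiple of $\theta y_n$, where
$$
  \theta=(\gamma^4-1)\sum_{\delta\in\Delta}\delta.
$$
Thus $y_n$ has a non-zero $\chi$-component for some $\chi$ with
$\chi(\theta)\ne0$. Such a $\chi$ satisfies $\chi(\gamma)^4\ne1$. It is also
trivial on $\Delta$, so its order is a power of $p$.
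\end{proof}

\section{Descent for a non-real character}\label{sdescent}

In this section $n$ is fixed, and
$$
  F=K_{n+b},\quad G=\Gal(F/K),\quad y=y_n,\quad \Omega=F(E[p^\infty]).
$$
Let $T$ be the $p$-adic Tate module of $E$, and $e:T\times T\to\Z_p$ the Weil
pairing for a chosen basis of $\Z_p(1)$. Classes in $H^1(F,T)$ restrict to
homomorphisms $G_\Omega\to T$. We identify $y$ with its Kummer class.

\subsection{A reciprocity law}

\begin{proposition}\label{recip}
Let $s\in\varprojlim\Sel_{p^k}(E/F)$, let $g\in G_\Omega$, and put $h=(cg)^2$.
Then
$$
  \sum_{\sigma\in G}e\bigl((\sigma s)(h),\ c\cdot(\sigma y)(h)\bigr)=0.
$$
\end{proposition}

\begin{proof}
Let $t$ be the product of the Tamagawa numbers of $E/F$. It is enough to show
that $t$ times the sum vanishes modulo $m=p^k$, for every $k$.

\emph{The auxiliary prime.}
Take a finite Galois extension $L/\Q$ containing $F(E[m])$, over which all
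classes in $\Sel_m(E/F)$ become trivial. By Chebotarev's theorem there are a
prime $\ell\nmid Np$ unramified in $L$, and a place $\lambda\mid\ell$ of $\Qb$,
whose Frobenius $\Fr$ agrees with $cg$ on $L$. Then $\ell$ is inert in $K$,
and $\ell\cO$ splits completely in $F(E[m])$. Moreover $\Fr$ acts on $E[m]$ as
$c$, so $m$ divides $a_\ell$ and $\ell+1$. Classes in $\Sel_m(E/F)$ take the
same value on $\Fr^2$ as on $h$.

Let $F'$ be the ring class field of conductor $p^{n+b}\ell$. The extension
$F'/F$ is cyclic with group $(\cO/\ell)^\times/\F_\ell^\times$ of order
$\ell+1$. It is totally ramified above $\ell$ and unramified elsewhere.
Intersecting both lattices of $x=x_n(\fn)$ with $\Z+\ell\cO$ gives a point
$x'\in X_0(N)(F')$, whose conjugates over $F$ make up the divisor $T_\ell x$.
At any place above $\ell$, the reduction $\tilde x$ is defined over
$\F_{\ell^2}$, so $T_\ell x$ reduces to $(\ell+1)(\Fr\tilde x)$ by the
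Eichler--Shimura relation. For $y'=\varphi(x')$ we obtain the usual relations
(cf.\ \cite[Prop.~3.7]{Gro})
\begin{equation}\label{euler}
  \Tr_{F'/F}y'=a_\ell\,y,\qquad
  \tilde y'=\Fr\tilde y\quad\text{at every place above }\ell.
\end{equation}

\emph{The cohomology class.}
Let $F''/F$ be the subextension of degree $m$, and choose $\rho$ in the inertia
group of $\lambda$ that generates $\Gal(F''/F)$. The point
$$
  w=\Tr_{F'/F''}y'-\tfrac{a_\ell}m\,y\ \in E(F'')
$$
has trace zero to $F$. So $\rho\mapsto w$ defines a cocycle on $\Gal(F''/F)$,
and a class $\xi\in H^1(F,E)[m]$. Lift $\xi$ to $\kappa\in H^1(F,E[m])$.

At a finite place $v\nmid\ell$, the class $\xi$ is split by an unramified
extension, so it is killed by the Tamagawa number at $v$
\cite[Prop.~I.3.8]{Mil}. Hence $t\kappa$ lies in the local Kummer image, which
is isotropic and contains $s$. The infinite places of $F$ are complex. As the
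local invariants of $s\cup\kappa$ add up to zero, and $G$ permutes the places
above $\ell$ simply transitively,
\begin{equation}\label{sum}
  t\sum_{\sigma\in G}\inv_\lambda(\sigma s\cup\sigma\kappa)=0.
\end{equation}

\emph{The local term.}
The Galois group of $F_\lambda$ acts trivially on $E[m]$, so $\sigma s$ and
$\sigma\kappa$ are homomorphisms on it, and $\sigma s$ is unramified. By the
formula for the tame symbol,
$$
  \inv_\lambda(\sigma s\cup\sigma\kappa)
  =\tfrac{\epsilon}m\,e\bigl((\sigma s)(\Fr^2),(\sigma\kappa)(\rho)\bigr)
  \quad\text{in }\Q/\Z,
$$
where $\epsilon\in(\Z/m\Z)^\times$ does not depend on $\sigma$. In view of
\eqref{sum}, it remains to prove that
\begin{equation}\label{local}
  (\sigma\kappa)(\rho)=-\Fr\bigl((\sigma y)(\Fr^2)\bigr).
\end{equation}
This may be checked modulo $\lambda$, as reduction is injective on $E[m]$.
Write $Y$ for the reduction of $\sigma y$, and extend $\sigma$ to $F'$. Since
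$F'/K$ is abelian, $\sigma\xi$ is given by $\rho\mapsto\sigma w$. So
$(\sigma\kappa)(\rho)=\sigma w+(\rho-1)Q$ for some $Q\in E(\Qb)$. Inertia acts
trivially on reductions, so by \eqref{euler} this point reduces to
$$
  \bigl(\tfrac{\ell+1}m\Fr-\tfrac{a_\ell}m\bigr)Y.
$$
On the other hand, $(\sigma y)(\Fr^2)$ reduces to $(\Fr^2-1)Y'$ with $mY'=Y$.
As $\Fr^2-1=a_\ell\Fr-(\ell+1)$ on the reduced curve, this equals
$$
  \bigl(\tfrac{a_\ell}m\Fr-\tfrac{\ell+1}m\bigr)Y.
$$
Applying $-\Fr$ and using $\Fr^2Y=Y$ gives \eqref{local}.
\end{proof}

\subsection{Selmer rank one}

\begin{theorem}\label{rankone}
Let $\chi$ be a character of $G$ with $\chi^4\ne1$. If $y$ has non-zero
$\chi$-component in $E(F)\otimes\Qb_p$, then $\rk_p(E,\chi)=1$.
\end{theorem}

\begin{proof}
Put $V=T\otimes\Qb_p$ and $S=S(E/F)\otimes\Qb_p$. The field $K$ is ramified at
a prime not dividing $Np$, so it is not contained in $\Q(E[p^\infty])$. Thus
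$G_K$ and $G_\Q$ have the same image in $\Aut T$. This image acts irreducibly
on $V$ and contains an open subgroup of the scalars, by Serre's theorem
\cite[Ch.~IV]{Ser} or, for CM curves, by the theory of complex multiplication.
We draw two consequences.
\begin{itemize}
\item[(a)] The $G_K$-modules $V\otimes\chi$ and $V\otimes\chi^{-1}$ are
irreducible. They are not isomorphic, since their determinants differ by
$\chi^4$.
\item[(b)] Restriction $S\to\Hom(G_\Omega,V)$ is injective. Indeed, a central
element of $\Gal(\Omega/F)$ acts on $T$ as a scalar other than $1$, so
$H^1(\Gal(\Omega/F),T\otimes\Q_p)=0$.
\end{itemize}

Write $s\mapsto\bar s$ for the action of $c$ on $S$. It interchanges the
eigenspaces $S^\chi$ and $S^{\chi^{-1}}$, and
$s((cg)^2)=s(g)+c\,\bar s(g)$ for $g\in G_\Omega$. By assumption,
$u=\sum_\sigma\chi(\sigma)^{-1}\sigma y$ is a non-zero element of $S^\chi$.
Proposition \ref{recip} extends to $S$ by linearity, and for
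$s\in S^{\chi^{-1}}$ it reads
\begin{equation}\label{quad}
  e\bigl(s(g)+c\,\bar s(g),\ \bar u(g)+c\,u(g)\bigr)=0
  \qquad\text{for all }g\in G_\Omega.
\end{equation}

Suppose that $s$ is not a multiple of $\bar u$. Consider the homomorphism
$$
  G_\Omega\longrightarrow(V\otimes\chi)^2\oplus(V\otimes\chi^{-1})^2,\qquad
  g\longmapsto\bigl(s(g),\bar u(g),\bar s(g),u(g)\bigr).
$$
It is $G_K$-equivariant, so its image spans a submodule. If the submodule were
proper, then (a) and Schur's lemma would give a linear relation on $G_\Omega$
between $s$ and $\bar u$, or between $\bar s$ and $u$. This is excluded by (b),
so the image spans the whole space. A quadratic form that vanishes on an
additive subgroup vanishes on its span. So \eqref{quad} says that
$e(v_1+cv_3,v_2+cv_4)=0$ for all $v_1,\dots,v_4\in V$, which is false. Hence
$\bar u$ spans $S^{\chi^{-1}}$, and $u$ spans $S^\chi$.
\end{proof}

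\section{Parity of Selmer ranks}\label{sparity}

\subsection{Review of duality}

A subgroup of a quadratic space is \emph{Lagrangian} if it equals its
orthogonal complement and the quadratic form vanishes on it. We need three
general facts. In the first two, $B/\Q$ is an abelian variety, $\cL$ is a
symmetric line bundle on $B$ defined over $\Q$, not necessarily ample, and
$\phi_\cL:B\to B^t$ is the associated map to the dual.

\begin{itemize}
\item[(D1)] The Cassels--Tate pairing between $\Sha(B)$ and $\Sha(B^t)$ is
non-degenerate modulo the maximal divisible subgroups, and every $x\in\Sha(B)$
pairs to zero with $\phi_\cL x$ \cite[Thm.~5]{PS}.

\item[(D2)] Suppose $\phi_\cL$ is an isogeny, with kernel $W$. The theta group
of $\cL$ is a central extension of $W$ by $\mathbb G_m$, and gives connecting
maps
$$
  q_v:H^1(\Q_v,W)\to\Br(\Q_v)\subset\Q/\Z.
$$
Each $q_v$ is a quadratic form, whose bilinear form is, up to sign, the local
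duality pairing. The local Kummer image is Lagrangian, and $\sum_vq_v$ vanishes
on $H^1(\Q,W)$ \cite[\S4]{PR}.

\item[(D3)] Any three Lagrangians in a non-degenerate quadratic space of
dimension $2r$ over $\F_p$ satisfy
$$
  \dim(L_1\cap L_2)+\dim(L_2\cap L_3)+\dim(L_3\cap L_1)\equiv r\pmod2.
$$
This is the classical division of Lagrangians into two families, and it holds
for $p=2$ as well; see \cite[\S2]{KMR}.
\end{itemize}

\subsection{Invariance under anticyclotomic twists}

\begin{theorem}\label{twist}
If $\chi$ is a character of $\Gal(K_n/K)$ of $p$-power order, then
$$
  \rk_p(E,\chi)\equiv\rk_p(E/K)\pmod2.
$$
\end{theorem}

\begin{proof}
Fix a $p$-power root of unity $\zeta\ne1$, and put $R=\Z[\zeta]$ and
$\varpi=1-\zeta$, so that $R/\varpi=\F_p$. Let $\chi$ range over the characters
with values in $\langle\zeta\rangle$, the trivial one included. We will express
the parity of $\rk_p(E,\chi)$ in terms that do not depend on $\chi$.

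\emph{The twist.}
Let $A=E\otimes_\Z R$, a power of $E$ with an action of $R$. If $\delta$
generates the inverse different of $R$, the form $\Tr(\delta xy)$ on $R$ is
symmetric and unimodular. Together with the polarisation of $E$, it gives a
symmetric isomorphism $\mu:A\to A^t$ for which $R$ is self-adjoint. For
$r\in R$, let $\cL_r$ be the pull-back of the Poincar\'e bundle under
$1\times\mu r:A\times A\to A\times A^t$. This bundle is symmetric and trivial
on both factors. It is invariant under $(\zeta,\zeta^{-1})$ and under
interchanging the factors, and $\phi_{\cL_r}(x,y)=(\mu ry,\mu rx)$.

Let $B/\Q$ be the twist of $A\times A$ by the homomorphism
$G_\Q\to\Aut(A\times A)$ that sends $g\in G_K$ to $(\chi(g),\chi(g)^{-1})$ and
$c$ to the interchange. The diagonal action of $R$ and the bundles $\cL_r$
descend to $B$. There $\phi_{\cL_1}$ is an isomorphism and
$\phi_{\cL_r}=\phi_{\cL_1}\circ r$. Over $K$ we have
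$B=A_\chi\times A_{\chi^{-1}}$, where $A_\chi$ is the twist of $A$ by $\chi$,
and $B$ is the Weil restriction of $A_\chi$ to $\Q$. In particular,
$$
  S(B/\Q)=S(A_\chi/K)=\bigl(S(E/K_n)\otimes R(\chi)\bigr)^{\Gal(K_n/K)}
$$
has dimension $\rk_p(E,\chi)$ over $\Q_p(\zeta)$.

As $\zeta$ acts trivially on $A[\varpi]\cong E[p]$, the $G_\Q$-module
$W=B[\varpi]$ does not depend on $\chi$. Neither does its decomposition
$W=W_+\oplus W_-$ over $K$ into two copies of $E[p]$.

\emph{Reduction to the $\varpi$-Selmer group.}
Let $M$ be $\Sha(B)[p^\infty]$ modulo its maximal divisible subgroup. By (D1),
$\phi_{\cL_1}$ gives a perfect pairing on the finite module $M$ with $(x,rx)=0$
for all $r\in R$. It follows that $(rx,y)=(x,ry)$. So sending $x,y$ to the map
$r\mapsto(x,ry)$ is a perfect alternating $R$-bilinear pairing, with values in
$\Hom(R,\Q_p/\Z_p)\cong\Q_p(\zeta)/\Z_p[\zeta]$. As $\Z_p[\zeta]$ is a discrete
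valuation ring, $M$ is a direct sum of two isomorphic modules, and
$\dim_{\F_p}M[\varpi]$ is even. The exact sequence
$$
  0\to B(\Q)/\varpi B(\Q)\to\Sel_\varpi(B/\Q)\to\Sha(B)[\varpi]\to0
$$
now gives
\begin{equation}\label{ct}
  \rk_p(E,\chi)\equiv\dim\Sel_\varpi(B/\Q)-\dim W^{G_\Q}\pmod2.
\end{equation}

\emph{Three Lagrangians.}
Let $\Sigma$ be the set of primes dividing $Np$. For $v\notin\Sigma$, the
Kummer image for $\varpi$ in
$$
  H^1(\Q_v,W)=\bigoplus_{v'\mid v}H^1(K_{v'},E[p])
$$
does not depend on $\chi$. Indeed, for $v=\infty$ the group is zero. For finite
$v$ the image consists of the classes unramified over the $K_{v'}$, because
$A_\chi$ has good reduction at $v'\nmid p$. Let $\cS\subset H^1(\Q,W)$ be the
finite group cut out by these conditions at all $v\notin\Sigma$.

Each $v\in\Sigma$ splits in $K$, so we may choose embeddings $K\subset\Q_v$.
Put
$$
  U_\pm=\bigoplus_{v\in\Sigma}H^1(\Q_v,W_\pm),\qquad U=U_+\oplus U_-.
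$$
Let $Z$ and $\cS_0$ be the image and the kernel of $\cS\to U$. None of these
groups depends on $\chi$. Finally, let $L_\chi\subset U$ be the sum of the
Kummer images at $v\in\Sigma$, so that
$$
  \dim\Sel_\varpi(B/\Q)=\dim\cS_0+\dim(Z\cap L_\chi).
$$

Give $U$ the quadratic form $q=\sum_{v\in\Sigma}q_v$ that (D2) attaches to
$\cL_\varpi$. This bundle is trivial on both factors of $B$ over $K$, so its
theta group splits over $W_+$ and over $W_-$. Hence $q$ vanishes on $U_+$ and
on $U_-$. It follows that $q$ has values in $\frac1p\Z/\Z\cong\F_p$, and that
$U_+$ is Lagrangian. So is $L_\chi$, by (D2). So is $Z$: it is its own
orthogonal complement by Poitou--Tate duality, and $q$ vanishes on it by (D2).
Therefore (D3) yields
\begin{equation}\label{lag}
  \dim\Sel_\varpi(B/\Q)\equiv
  \dim\cS_0+\dim U_++\dim(Z\cap U_+)+\dim(L_\chi\cap U_+)
\end{equation}
modulo $2$. Only the last term could depend on $\chi$, and
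$$
  L_\chi\cap U_+\cong\bigoplus_{v\in\Sigma}A_\chi(\Q_v)/\varpi A_\chi(\Q_v).
$$
The group $A_\chi(\Q_v)$ has an $R$-submodule of finite index which is pro-$v$
if $v\ne p$, and free of rank one over $\Z_p[\zeta]$ if $v=p$. Comparing the
kernel and the cokernel of $\varpi$, we find
$$
  \dim(L_\chi\cap U_+)=1+\sum_{v\in\Sigma}\dim E(\Q_v)[p].
$$
By \eqref{ct} and \eqref{lag}, the parity of $\rk_p(E,\chi)$ is independent
of $\chi$.
\end{proof}

\subsection{Application to elliptic curves over $\Q$}\label{ssfinal}

\begin{theorem}[=Theorem \ref{iodd}]\label{odd}
If all primes dividing $2Np$ split in the imaginary quadratic field $K$, then
$\rk_p(E/K)$ is odd.
\end{theorem}

\begin{proof}
Take $\chi$ from Theorem \ref{nonvan}. Then $\rk_p(E,\chi)=1$ by Theorem
\ref{rankone}, and Theorem \ref{twist} applies.
\end{proof}

\begin{theorem}[=Theorem \ref{imain}]
For every elliptic curve $E/\Q$ and every prime $p$, the integers
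$\rk_p(E/\Q)$ and $\ord_{s=1}L(E,s)$ have the same parity.
\end{theorem}

\begin{proof}
The non-vanishing theorem for quadratic twists \cite{BFH} (see also \cite{FH})
provides an imaginary quadratic field $K$, split at all primes dividing $2Np$,
such that the twist $E'$ of $E$ by $K$ has $r'=\ord_{s=1}L(E',s)\le1$. By
Gross--Zagier \cite{GZ} and Kolyvagin \cite{Kol}, $E'(\Q)$ has rank $r'$ and
$\Sha(E'/\Q)$ is finite. So $\rk_p(E'/\Q)=r'$.

The signs in the functional equations of $E$ and $E'$ differ by the value at
$-N$ of the quadratic character of $K$, which is $-1$. Thus
$\ord_{s=1}L(E,s)+r'$ is odd. By Theorem \ref{odd}, so is
$$
  \rk_p(E/K)=\rk_p(E/\Q)+\rk_p(E'/\Q)=\rk_p(E/\Q)+r'.
$$
Subtracting the two gives the result.
\end{proof}

\begin{corollary}
If $\Sha(E/\Q)[p^\infty]$ is finite for at least one prime $p$, then the
Mordell--Weil rank of $E/\Q$ has the parity of its analytic rank.
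\end{corollary}

\end{document}
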